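\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fail}{{\uparrow}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\den}[1]{\langle #1\rangle}

\title{Equivalence and Regularity Are Decidable\\ for Deterministic Tree Automata with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

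\begin{abstract}
A tree automaton with memory reads a term from the leaves to the root and maintains an unbounded tree, which it can extend or take apart at the top. Comon-Lundh, Jacquemard and Perrin showed that equivalence of such automata is decidable under a visibility condition, by which the input symbol dictates the operation on the memory.

We show that determinism suffices. Equivalence and regularity are decidable for deterministic bottom-up tree automata with one memory. The automata may have $\varepsilon$-transitions, may merge and duplicate memory contents, and may test brother subterms of the input for equality and disequality. This extends to bottom-up tree automata the theorems of S\'enizergues and of Stearns on deterministic pushdown automata. The proof is a reduction to the case of words. It rests on a linear identity that holds at every binary node, and it computes a finite test set, although it is undecidable which pairs of states two automata can reach on a common input.
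\end{abstract}

\section*{Introduction}

Consider a program that traverses a tree and returns a tree-shaped value. At each node it looks at the top constructors of the values returned for the sons, and assembles a new value from their components. Such a program is a bottom-up \emph{tree automaton with one memory}. Automata of this kind were introduced for the analysis of cryptographic protocols~\cite{CCM01,CC05}, where one needs to decide emptiness. To check that one program can replace another, one needs to decide equivalence. This is impossible in general, because the model contains the nondeterministic pushdown automata.

For words, there are two classical ways to recover decidability. The first is \emph{visibility}~\cite{AM04}: each letter prescribes a push, a pop or an internal move, so that two automata can be run in parallel on one stack. The second is \emph{determinism}. Here the two stacks evolve independently, and the problem was open from 1966~\cite{GG66} until it was solved by S\'enizergues~\cite{Sen01}. Comon-Lundh, Jacquemard and Perrin~\cite{CJP08} carried the first approach over to tree automata with memory. To our knowledge, the second has not been carried over.

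The new difficulty is that two unbounded memories meet at every binary node. One automaton may continue with the left memory and the other with the right one. Either may also store both and choose between them much later. If we follow a single branch of the input, we see a word automaton, but its alphabet is infinite: there is a letter for each subterm that can hang off the branch. We cannot even tell what these letters do, since it is undecidable whether two automata reach two given states on a common term.

\bigskip
In this paper, we prove that equivalence is nevertheless decidable for deterministic tree automata with memory (DTAM), with no visibility condition. We also prove that it is decidable whether such an automaton accepts a regular tree language.

Section~\ref{sec:dtam} defines the model and establishes its key property. Given the state and the top memory symbol reached at each son of a node, the rest of the computation can inspect the memory of at most one of the two sons. Which son this is depends on the automaton and on the context. In either case, however, the same alternating sum of four terms vanishes. So this linear identity holds for both automata at once, even when they make opposite choices.

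In Section~\ref{sec:decision}, we use the identity to rewrite every term as a linear combination of \emph{caterpillars}, which consist of one branch with side terms from a fixed finite set. On caterpillars, a DTAM is a deterministic pushdown word automaton. The side terms are found by a loop that calls S\'enizergues' theorem at most quadratically many times. It computes the connected components of the graph of jointly reachable states, whose edges are not computable. We obtain the decidability of equivalence (Theorem~\ref{th:equiv}) and of regularity (Theorem~\ref{th:reg}). As corollaries, we can compare visibly tree automata over different visibility partitions, and bottom-up tree transducers that read back their own output.

Finally, Section~\ref{sec:bt} extends both results to automata with equality and disequality tests between brother subterms of the input (Theorems~\ref{th:btequiv} and~\ref{th:btreg}). We do not allow tests between \emph{memory contents}, as in \cite{CC05} and \cite[Section~3]{CJP08}. With rules as general as ours, they make even emptiness undecidable.

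\subsection*{Related Work}

We use the word case as a black box and give no new proof of it. Equivalence of deterministic pushdown automata is decidable~\cite{Sen01}, and primitive recursive~\cite{Sti02,Jan14}. Their regularity is decidable by~\cite{Ste67}. Over unary input symbols, our rules are essentially Jan\v{c}ar's deterministic first-order grammars~\cite{Jan10}, whose correspondence with pushdown automata goes back to Courcelle~\cite{Cou78}. Another natural extension of S\'enizergues' theorem, to higher-order pushdown automata, has recently been shown to fail at order four~\cite{XS26}.

The closest work on trees is~\cite{CJP08}, where equivalence is decided for automata that share one visibility partition. Guessarian's pushdown tree automata~\cite{Gue83} work top-down. When deterministic, they check each branch separately, so memories never meet. The bottom-up automata of~\cite{SG85,Sal88,CDGV94} can match deeper patterns in the memory than ours, and our theorems do not cover them in general.

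Spanning sets and ranks are standard tools for weighted finite tree automata~\cite{BL83,Sei90}, where the relevant vector spaces have finite dimension. Here they do not. What is finite is the slice rank, in the sense of Tao~\cite{Tao16}, of acceptance as a function of a left son, a right son and a context. Our loop merges components as in the algorithm of Hopcroft and Karp~\cite{HK71}. Constraints between brothers, and the idea of satisfying a disequality with spare witnesses, are due to Bogaert and Tison~\cite{BT92}.

\section{Preliminaries}

\subsection{Terms and Tree Automata}

We follow the notation of~\cite{tata}. The set of terms over a finite signature $\Sigma$ and variables $\X$ is $\T(\Sigma,\X)$, and $\T(\Sigma)$ is the set of ground terms. The set of constants of $\Sigma$ is $\Sigma_0$. Input symbols have arity at most~2, while memory symbols have any arity. Unless stated otherwise, a \emph{term} is a ground input term.

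A \emph{context} $C$ is a term with exactly one occurrence of a hole $\Box$, and $C[t]$ is the result of filling the hole with $t$. A \emph{step} is a context of the form $g(\Box)$, $f(\Box,s)$ or $f(s,\Box)$. We call $s$ its \emph{side term}. Every context is a composition of steps.

A set $L$ of terms is \emph{regular} if a finite tree automaton accepts it. By the Myhill--Nerode theorem, this holds iff there are finitely many distinct sets $\{C\mid C[t]\in L\}$ as $t$ ranges over all terms.

\subsection{Linear Combinations}

For a set $U$ of terms, $\QQ[U]$ is the vector space of finite formal linear combinations of elements of $U$. Function symbols act multilinearly on such combinations, and contexts act linearly. For example,
\[
f(t_1-t_1',\,t_2-t_2')=f(t_1,t_2)-f(t_1',t_2)-f(t_1,t_2')+f(t_1',t_2').
\]
The characteristic function $\chi_L$ of a language is extended linearly.

\subsection{Pushdown Automata}

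Deterministic pushdown word automata (DPDA) may have $\varepsilon$-moves, and they accept by final state. Their membership problem is decidable, and their languages are effectively closed under complement and under intersection with regular languages. One can decide whether a sequence of $\varepsilon$-moves from a given configuration terminates. If it does, its length is at most exponential in the size of the automaton and of the configuration. We also use the following two results.

\begin{thm}[S\'enizergues~\cite{Sen01}; bound from \cite{Sti02,Jan14}]\label{th:sen}
It is decidable whether two DPDA accept the same language. If they do not, some word accepted by exactly one of them has length bounded by a primitive recursive function of their sizes.
\end{thm}

\begin{thm}[Stearns~\cite{Ste67}]\label{th:stearns}
It is decidable whether the language of a DPDA is regular.
\end{thm}

\section{Deterministic Tree Automata with Memory}\label{sec:dtam}

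\subsection{Definition of DTAM}

Let $\Gamma$ be a finite memory signature, containing a constant $\bot$, and let $Q$ be a finite set of unary state symbols. A \emph{configuration} has the form $q(m)$, with $q\in Q$ and $m\in\T(\Gamma)$. Its \emph{head} is the pair $(q,h)$, where $h$ is the root symbol of $m$. A \emph{flat pattern} with head $(q,h)$ has the form $q(h(y_1,\ldots,y_k))$, where $k\geq 0$ is the arity of $h$ and the $y_i$ are distinct variables.

\begin{defi}\label{def:dtam}
A \emph{deterministic tree automaton with memory} (DTAM) on $\Sigma$ is a tuple $\A=(\Gamma,Q,Q_\fin,\Delta)$, where $Q_\fin\subseteq Q$ and $\Delta$ is a finite set of rules of two kinds:
\[
\begin{array}{lrcl}
\text{reading rules:} & f(\pi_1,\ldots,\pi_n) &\to& q(m),\qquad f\in\Sigma \text{ of arity } n,\\
\varepsilon\text{-rules:} & \pi_1 &\to& q(m).
\end{array}
\]
The $\pi_i$ are flat patterns with pairwise disjoint variables, and $m\in\T(\Gamma,\X)$ is any term whose variables occur on the left. No two rules have the same left member up to a renaming of variables.
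\end{defi}

A right member can thus drop, duplicate and mix parts of the memories of both sons. We may write $q(y)$ in a left member to abbreviate the family of all flat patterns with state $q$.

A configuration is \emph{stable} if no $\varepsilon$-rule applies to it. For a configuration $c$, let $c\nf$ be the stable configuration reached from $c$ by $\varepsilon$-rules. If they apply forever, $c\nf$ is a special failure value $\fail$. The \emph{value} $\A(t)$ of a term $t=f(t_1,\ldots,t_n)$ is defined inductively. If no $\A(t_i)$ is $\fail$ and a reading rule rewrites $f(\A(t_1),\ldots,\A(t_n))$ to $c$, then $\A(t)=c\nf$. Otherwise $\A(t)=\fail$.

We let $\fail$ be its own head, so that the set of heads is the finite set $H_\A=(Q\times\Gamma)\cup\{\fail\}$. The head of $\A(t)$ is written $\hd_\A(t)$. For $Z\subseteq H_\A$ we put
\[
L(\A,Z)=\{t\mid \hd_\A(t)\in Z\},\qquad L(\A)=L(\A,Q_\fin\times\Gamma).
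\]

If $\D$ is a complete deterministic finite tree automaton, we obtain a DTAM $\A\times\D$ accepting $L(\A)\cap L(\D)$ by recording the state of $\D$ in the state of $\A$. Its head on $t$ is determined by $\hd_\A(t)$ and the state of $\D$ on $t$.

\subsection{Expressiveness, Comparison}\label{sec:expr}

Deterministic finite tree automata are the DTAM with $\Gamma=\{\bot\}$ and no $\varepsilon$-rules. We call these \emph{memoryless}. Every deterministic visibly tree automaton with memory (VTAM) of~\cite{CJP08} is a DTAM. So is every DPDA, once a word followed by an end marker is written as a unary term.

As an example with genuine branching, take $\Gamma=\{\bot,h\}$, one state $q$, and the rules
\[
\begin{array}{rclcrcl}
\mathit{nil}&\to&q(\bot) && \mathit{cons}(q(y),q(z))&\to&q(h(y,z))\\
\mathit{fst}(q(h(y_1,y_2)))&\to&q(y_1) && \mathit{snd}(q(h(y_1,y_2)))&\to&q(y_2)\\
\mathit{or}(q(\bot),q(z))&\to&q(z) && \mathit{or}(q(h(y_1,y_2)),q(z))&\to&q(h(y_1,y_2)).
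\end{array}
\]
With $q$ final, this automaton accepts the expressions whose evaluation never takes a component of $\mathit{nil}$. The son whose memory survives an $\mathit{or}$ is chosen at run time, which visibility forbids.

The next proposition collects easy facts that delimit what can be decided.

\begin{prop}\label{prop:limits}
The following problems are undecidable.
\begin{enumerate}
\item Given DTAM $\A,\B$, whether $L(\A)\subseteq L(\B)$.
\item Given DTAM $\A,\B$ and heads $\alpha,\beta$, whether some term $t$ has $\hd_\A(t)=\alpha$ and $\hd_\B(t)=\beta$.
\item Emptiness, if patterns may look one level deeper into the memory.
\item Emptiness, if a binary rule may require the memories of the two sons to be equal.
\end{enumerate}
\end{prop}

\begin{proof}
Inclusion and emptiness of intersection are undecidable for DPDA~\cite{GG66}, which gives (1) and (2). For (3), the memory $h(s^i(\bot),s^j(\bot))$ represents two counters that can be incremented, decremented and tested for zero.

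For (4), take an instance $(u_i,v_i)_i$ of Post's correspondence problem, and view its letters as unary memory symbols. On one branch, a nonempty sequence of unary input symbols builds the memory $h(u(\bot),v(\bot))$, the $i$-th symbol replacing $h(y,z)$ by $h(u_i(y),v_i(z))$. On a second branch, other symbols build $h(w(\bot),w(\bot))$ for an arbitrary word $w$. An equality test at the root can succeed iff the instance has a solution.
\end{proof}

\subsection{The Exchange Property}

A DTAM can look inside a part of its memory only after discarding all the other parts.

\begin{lem}\label{lem:path}
Let $C$ be a context, $q$ a state and $m\in\T(\Gamma,\X)$. For a ground substitution $\sigma$, let $r(\sigma)$ be the head obtained at the root of $C$ when the hole has the value $q(m\sigma)\nf$. Then $r$ is constant, or there is a variable $y$ of $m$ such that $r(\sigma)$ depends only on $y\sigma$.
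\end{lem}

\begin{proof}
Run $\A$ from the hole towards the root, starting from $q(m)$ and leaving the variables uninstantiated. The values of the side terms of $C$ do not depend on $\sigma$. As long as the current memory is not a variable, its root symbol is known. Since patterns are flat and share no variables, the next rule, or the absence of one, is then the same for all $\sigma$. Applying this rule commutes with $\sigma$.

If the current memory never becomes a variable, the run ends, fails or diverges in the same way for all $\sigma$, and $r$ is constant. Otherwise the run arrives at some $q'(y)$, at a position of $C$ that does not depend on $\sigma$. The actual configuration at that moment is $q'(y\sigma)$, and it determines the rest of the computation.
\end{proof}

We now identify each head with a basis vector of $\QQ^{H_\A}$, and extend $\hd_\A$ to a linear map $\QQ[\T(\Sigma)]\to\QQ^{H_\A}$. Note that $\chi_{L(\A,Z)}$ is a linear function of $\hd_\A$.

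\begin{lem}\label{lem:exchange}
Let $f$ be binary, and let $x,y\in\QQ[\T(\Sigma)]$ satisfy $\hd_\A(x)=\hd_\A(y)=0$. Then $\hd_\A(C[f(x,y)])=0$ for every context $C$.
\end{lem}

\begin{proof}
The kernel of $\hd_\A$ is spanned by the differences of two terms with the same head. By bilinearity we may assume that $x=t_1-t_1'$ and $y=t_2-t_2'$, where $t_i$ and $t_i'$ have the same head $\alpha_i$. It suffices to show that, on terms $u_1,u_2$ with heads $\alpha_1,\alpha_2$, the function
\[
(u_1,u_2)\mapsto\hd_\A(C[f(u_1,u_2)])
\]
is independent of one of its two arguments. The four summands then cancel in pairs.

If some $\alpha_i$ is $\fail$, or if no rule for $f$ matches these heads, the function is constantly $\fail$. Otherwise one and the same rule $f(\pi_1,\pi_2)\to q(m)$ applies for all $u_1,u_2$. The matching substitution is determined by $u_1$ on the variables of $\pi_1$, and by $u_2$ on those of $\pi_2$. By Lemma~\ref{lem:path}, at most one of these variables matters.
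\end{proof}

The conclusion does not say which son is inspected, and so it can be used for two automata together. For DTAM $\A$ and $\B$ on $\Sigma$, define
\[
\varphi(x)=\bigl(\hd_\A(x),\hd_\B(x)\bigr),\qquad
x\approx y\iff \varphi(C[x])=\varphi(C[y])\text{ for every context }C.
\]
The relation $\approx$ is an equivalence compatible with linear combinations. It is also compatible with function symbols, because contexts can be composed. Taking $C=\Box$, we see that $x\approx y$ implies $\varphi(x)=\varphi(y)$. Lemma~\ref{lem:exchange}, applied to each automaton and to $f(x-x',y-y')$, gives the following.

\begin{cor}[Exchange]\label{cor:exchange}
If $\varphi(x)=\varphi(x')$ and $\varphi(y)=\varphi(y')$, then
\[
f(x,y)\approx f(x',y)+f(x,y')-f(x',y').
\]
\end{cor}

\subsection{Caterpillars}

Let $S$ be a finite set of terms. An \emph{$S$-step} is a step that is unary or has its side term in $S$. An \emph{$S$-context} is a composition of zero or more $S$-steps. An \emph{$S$-word} is a word $w=b\,\gamma_1\cdots\gamma_n$, with $n\ge0$, whose first letter $b$ belongs to $S\cup\Sigma_0$ and whose other letters are $S$-steps. The alphabet is finite. The word $w$ denotes the term
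\[
\den{w}=\gamma_n[\cdots\gamma_1[b]\cdots].
\]
Such terms are called \emph{$S$-caterpillars}, and $\Cat(S)$ is the set of all of them. In particular $S\subseteq\Cat(S)$. For a tree language $L$, let $W_S(L)$ be the set of $S$-words $w$ with $\den{w}\in L$.

The next lemma is the usual simulation of a first-order grammar by a pushdown automaton~\cite{Cou78,Jan10}.

\begin{lem}\label{lem:dpda}
The value $\A(t)$ is computable from $\A$ and $t$. Given $\A$, $S$ and $Z\subseteq H_\A$, one can construct a DPDA accepting $W_S(L(\A,Z))$.
\end{lem}

\begin{proof}
Suppose first that the values $\A(b)$ are known for $b\in S\cup\Sigma_0$. Fix an $S$-step $\gamma$. Substituting the value of its side term, if it has one, into the reading rules leaves at most one rule for each head, of the form
\[
q(h(y_1,\ldots,y_k))\xrightarrow{\ \gamma\ }q'(m),\qquad m\in\T(\Gamma,\{y_1,\ldots,y_k\}).
\]
There is no such rule if the side term has value $\fail$. We name the variables of the $\varepsilon$-rules in the same way. Let $P$ be the finite set of non-variable subterms of the terms $m$ in all these rules and of the memories of the values $\A(b)$.

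The DPDA keeps the state of $\A$ in its control and uses $P$ as its stack alphabet. A stack $p_1\cdots p_n$, with top $p_1$ and ground bottom $p_n$, represents a memory $\val(p_1\cdots p_n)$. For $n=1$ this is $p_1$. For $n>1$ it is $p_1$ with each $y_i$ replaced by the $i$-th argument of $\val(p_2\cdots p_n)$. The represented memory has the same root symbol as $p_1$, so the DPDA knows the current head.

On its first letter $b$, the DPDA installs $\A(b)$, or blocks if $\A(b)=\fail$. To apply a rule with right member $q'(m)$, it changes its state to $q'$. If $m$ is not a variable, it pushes $m$. If $m=y_i$, it \emph{selects argument $i$}, by the following $\varepsilon$-moves:
\begin{itemize}
\item if the $i$-th argument of the top symbol is not a variable, replace the top symbol by that argument;
\item if it is a variable $y_j$, pop the top symbol and select argument $j$.
\end{itemize}
Selection terminates because the bottom symbol is ground. By the definition of $\val$, the new stack represents the required memory.

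The DPDA applies $\varepsilon$-rules until the configuration is stable. It then enters a control state that records the head, is final iff this head is in $Z$, and waits for the next letter. It blocks or diverges on an $S$-word $w$ exactly when $\A(\den{w})=\fail$. This proves the second claim when $\fail\notin Z$. The other case follows by complementation within the regular set of $S$-words.

The same encoding turns the $\varepsilon$-rules applied to a given configuration $c$ into a sequence of $\varepsilon$-moves of a DPDA. Its termination is decidable, so $c\nf$ is computable. Hence $\A(t)$ is computable by induction on $t$, which also justifies our initial supposition.
\end{proof}

\section{Decision Problems}\label{sec:decision}

\subsection{Equivalence}

Fix two DTAM $\A$ and $\B$ on $\Sigma$. The following proposition passes from caterpillars to all terms. Its hypothesis mentions only caterpillars, and we shall be able to check it.

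\begin{prop}\label{prop:cat}
Let $S$ be a finite set of terms such that $\varphi(u)\in\varphi(\QQ[S])$ for every $u\in\Cat(S)$. Then every term $t$ satisfies $t\approx x$ for some $x\in\QQ[\Cat(S)]$. In particular, $\varphi(t)\in\varphi(\QQ[S])$ for every term $t$.
\end{prop}

\begin{proof}
We use induction on $t$. Constants are caterpillars, and $\Cat(S)$ is closed under unary symbols. This settles the nullary and unary cases.

For a binary symbol $f$, the induction hypothesis and bilinearity reduce the claim to a term $f(u,v)$ with $u,v\in\Cat(S)$. Choose $\hat u,\hat v\in\QQ[S]$ with $\varphi(\hat u)=\varphi(u)$ and $\varphi(\hat v)=\varphi(v)$. By Corollary~\ref{cor:exchange},
\[
f(u,v)\approx f(\hat u,v)+f(u,\hat v)-f(\hat u,\hat v).
\]
The right member is a combination of terms $f(s,v)$, $f(u,s')$ and $f(s,s')$ with $s,s'\in S$. All of these are $S$-caterpillars.
\end{proof}

Let $H$ be the disjoint union of $H_\A$ and $H_\B$. For a set $S$ of terms, let $G_S$ be the bipartite graph with vertex set $H$ that has, for each $s\in S$, an edge between $\hd_\A(s)$ and $\hd_\B(s)$.

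\begin{lem}\label{lem:graph}
If $\hd_\A(t)$ and $\hd_\B(t)$ are connected in $G_S$, then $\varphi(t)\in\varphi(\QQ[S])$.
\end{lem}

\begin{proof}
A path from $\hd_\A(t)$ to $\hd_\B(t)$ has an odd number of edges. Let them come, in order, from $s_1,\ldots,s_{2k+1}\in S$. In $\varphi(s_1-s_2+\cdots+s_{2k+1})$, each inner vertex of the path occurs twice with opposite signs. What remains is $\varphi(t)$.
\end{proof}

\begin{thm}\label{th:test}
Given $\A$ and $\B$, one can compute a set $S$ of fewer than $|H|$ terms such that $\varphi(t)\in\varphi(\QQ[S])$ for every term $t$. The computation makes at most $|H|^2$ equivalence tests between DPDA.
\end{thm}

\begin{proof}
Start with $S=\emptyset$ and repeat the following round. Compute $G_S$. For each connected component $K$ of $G_S$, including the isolated vertices, test whether
\begin{equation}\label{eq:test}
W_S\bigl(L(\A,K\cap H_\A)\bigr)=W_S\bigl(L(\B,K\cap H_\B)\bigr).
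\end{equation}
This is possible by Lemma~\ref{lem:dpda} and Theorem~\ref{th:sen}. If all tests succeed, return $S$. Otherwise take a component $K$ for which the test fails, find by enumeration a shortest word $w$ that belongs to exactly one side of~\eqref{eq:test}, and add $\den{w}$ to $S$.

Exactly one of the two heads of $\den{w}$ lies in $K$, so the new edge joins two different components. There are $|H|$ components initially. Hence at most $|H|-1$ terms are added, and there are at most $|H|$ rounds, each with at most $|H|$ tests.

In the last round, \eqref{eq:test} holds for all components. This says that the two heads of every $S$-caterpillar lie in the same component of $G_S$. Lemma~\ref{lem:graph} gives the hypothesis of Proposition~\ref{prop:cat}, which gives the result.
\end{proof}

\begin{thm}\label{th:equiv}
The equivalence problem is decidable for DTAM, in primitive recursive time.
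\end{thm}

\begin{proof}
Compute $S$ by Theorem~\ref{th:test}. The form $\chi_{L(\A)}-\chi_{L(\B)}$ is a linear function of $\varphi$. If it vanishes on $S$, it therefore vanishes on all terms. So $L(\A)=L(\B)$ iff the two automata agree on the finitely many terms of $S$, which we can check by Lemma~\ref{lem:dpda}.

The construction of Lemma~\ref{lem:dpda} is primitive recursive, and so is the search for $w$, by the bound in Theorem~\ref{th:sen}. One round is thus a primitive recursive function of $\A$, $\B$ and $S$, and it is iterated at most $|H|$ times.
\end{proof}

The same argument shows that $G_S$ and $G_{\T(\Sigma)}$ have the same connected components. Indeed, for a component $K$ of $G_S$, the languages $L(\A,K\cap H_\A)$ and $L(\B,K\cap H_\B)$ agree on $S$, hence everywhere. The edges of $G_{\T(\Sigma)}$, in contrast, are not computable, by Proposition~\ref{prop:limits}(2).

\begin{cor}
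Equivalence of two possibly nondeterministic VTAM is decidable even if they use different visibility partitions of $\Sigma$.
\end{cor}

\begin{proof}
Every VTAM can effectively be determinized over its own partition~\cite[Section~2.3]{CJP08}. Apply Theorem~\ref{th:equiv} to the two resulting DTAM.
\end{proof}

A DTAM also computes a partial function, which maps each $t\in L(\A)$ to the memory of $\A(t)$. If there are no $\varepsilon$-rules and all patterns are of the form $q(y)$, these functions are the deterministic bottom-up tree transductions, whose equivalence was decided by Zachar~\cite{Zac79}. We can let the transducer inspect and take apart the output it has produced.

\begin{cor}\label{cor:transducer}
It is decidable whether two DTAM compute the same partial function.
\end{cor}

\begin{proof}
Let $\Gamma$ be the union of the two memory signatures. Add unary input symbols $e$, $d_i$ for each $i$ up to the largest arity in $\Gamma$, and $o_h$ for each $h\in\Gamma$. Give each automaton two new states $p$ and $p'$, and the rules
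\[
e(q(y))\to p(y),\qquad d_i(p(h(y_1,\ldots,y_k)))\to p(y_i),\qquad o_h(p(h(y_1,\ldots,y_k)))\to p'(\bot),
\]
for all formerly final states $q$, all $h\in\Gamma$ and all $1\le i\le k$. Make $p'$ the only final state. The new automaton accepts exactly the terms $o_h(d_{i_n}(\cdots d_{i_1}(e(t))\cdots))$ such that the output on $t$ is defined and has the symbol $h$ at position $i_1\cdots i_n$. So the two functions are equal iff the two new languages are.
\end{proof}

\subsection{Regularity}

If $L$ is regular, then so is every $W_S(L)$. For the language of a DTAM the converse holds. We prove it in a form that will also serve in Section~\ref{sec:bt}.

Write $x\sim_L y$ if $\chi_L(C[x])=\chi_L(C[y])$ for every context $C$. Like $\approx$, this relation is compatible with linear combinations and with function symbols. If $L=L(\A)$, then $x\approx y$ implies $x\sim_L y$.

\begin{lem}\label{lem:compact}
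Let $L$ be the language of a DTAM $\A$. Let $N$ be a set of terms such that every term is $\sim_L$-equivalent to an element of $\QQ[N]$. There is a finite set $S\subseteq N$ such that, if $W_S(L)$ is regular, then $L$ is regular.
\end{lem}

\begin{proof}
For a context $C$, let $\lambda_C$ be the linear form $x\mapsto\chi_L(C[x])$. Let $V$ be the span of all the $\lambda_C$, and let $V_S$ be the span of those for which $C$ is an $S$-context. If $V$ has finite dimension, then $L$ is regular. Indeed, take a finite basis among the $\lambda_C$. Its values on a term $t$ belong to $\{0,1\}$, and they determine the set $\{C\mid C[t]\in L\}$.

Choose a finite set $S_0$ containing one term for each head that $\A$ can reach. For a term $t$, let $\hat t\in S_0$ have the same head as $t$. By Proposition~\ref{prop:cat} with $\B=\A$, every term is $\sim_L$-equivalent to a combination of $S_0$-caterpillars.

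Let $\Phi$ be the space of linear forms that vanish on the kernel of $\hd_\A$. It has finite dimension, so $V\cap\Phi$ is contained in the span of finitely many $\lambda_C$. We can therefore choose a finite set $S_1\supseteq S_0$ such that $V\cap\Phi\subseteq V_{S_1}$.

We claim that $V=V_{S_1}$. Since $\lambda_\Box\in V_{S_1}$, it suffices to show that $\lambda\circ\gamma\in V_{S_1}$ for every $\lambda\in V_{S_1}$ and every step $\gamma$. This is clear for $S_1$-steps. Let $\gamma=f(\Box,t)$, the case $f(t,\Box)$ being symmetric, and let $\hat\gamma=f(\Box,\hat t)$. The form
\[
\lambda\circ\gamma-\lambda\circ\hat\gamma:\quad x\mapsto\lambda\bigl(f(x,t-\hat t)\bigr)
\]
belongs to $V$. It belongs to $\Phi$ by Lemma~\ref{lem:exchange}. So it belongs to $V_{S_1}$, and so does $\lambda\circ\hat\gamma$, because $\hat\gamma$ is an $S_1$-step. This proves the claim.

Now choose a finite set $S\subseteq N$ such that each element of $S_1$ is $\sim_L$-equivalent to an element of $\QQ[S]$. Substitute these combinations in $S_1$-contexts and $S_1$-caterpillars, and expand by multilinearity. We find that $V=V_S$, and that every term is $\sim_L$-equivalent to a combination of $S$-caterpillars. In particular, a form in $V$ is determined by its restriction to $\Cat(S)$.

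Suppose that $W_S(L)$ is regular. Then it has finitely many right quotients. So the forms $\lambda_C$, for $S$-contexts $C$, have only finitely many distinct restrictions to $\Cat(S)$. Hence $V$ has finite dimension.
\end{proof}

\begin{thm}\label{th:reg}
It is decidable whether the language of a DTAM is regular.
\end{thm}

\begin{proof}
We run two searches in parallel. The first enumerates deterministic finite tree automata and compares each with $\A$, using Theorem~\ref{th:equiv}. It succeeds iff $L(\A)$ is regular. The second enumerates finite sets $S$ and looks for one such that $W_S(L(\A))$ is not regular, using Lemma~\ref{lem:dpda} and Theorem~\ref{th:stearns}. By Lemma~\ref{lem:compact} with $N=\T(\Sigma)$, it succeeds iff $L(\A)$ is not regular.
\end{proof}

\section{Deterministic Tree Automata with Memory and Bogaert--Tison Constraints}\label{sec:bt}

We now let the automata compare brother subterms of the input. In~\cite{CJP08} such tests are confined to internal transitions. Here they can be combined with any operation on the memory.

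\subsection{Definitions}

\begin{defi}
A \emph{DTAM with Bogaert--Tison constraints} (BTDTAM) is defined like a DTAM, except that each binary reading rule carries a constraint $1=2$ or $1\neq2$. Such a rule applies at a subterm $f(t_1,t_2)$ only if $t_1=t_2$, or only if $t_1\neq t_2$, respectively. Two rules may have the same left member if their constraints differ.
\end{defi}

An unconstrained rule is a pair of rules with opposite constraints, so every DTAM is a BTDTAM. The memoryless BTDTAM are the deterministic automata of~\cite{BT92}.

We first move the tests into the input. Let $\Sigma^\circ$ be $\Sigma$ together with a new unary symbol $f^\circ$ for each binary $f$. For $t\in\T(\Sigma)$, let $t^\circ$ be obtained by recursively writing $f^\circ(u)$ in place of $f(u,u)$. This is a bijection from $\T(\Sigma)$ onto
\[
N=\{t\in\T(\Sigma^\circ)\mid t\text{ has no subterm of the form }f(u,u)\}.
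\]

From a BTDTAM $\A$ we build a DTAM $\A^\circ$ on $\Sigma^\circ$. We keep the nullary, unary and $\varepsilon$-rules, and the rules with constraint $1\ne2$, whose constraint we erase. Consider a rule $f(\pi_1,\pi_2)\to q(m)$ with constraint $1=2$. If $\pi_1$ and $\pi_2$ have different heads, it can never apply, and we drop it. Otherwise we replace it by $f^\circ(\pi_1)\to q(m')$, where $m'$ is $m$ with each variable of $\pi_2$ renamed to the corresponding variable of $\pi_1$. An immediate induction gives $\A^\circ(t^\circ)=\A(t)$.

So $\A$ and $\B$ are equivalent iff $\A^\circ$ and $\B^\circ$ agree on $N$. The set $N$ is not regular in general, and we approximate it from above. For a finite set $F\subseteq N$ that is closed under subterms, let
\[
N_F=\{t\in\T(\Sigma^\circ)\mid t\text{ has no subterm }f(u,u)\text{ with }u\in F\}\supseteq N.
\]
This set is accepted by a complete deterministic finite tree automaton $\D_F$. Its state on $t$ is $t$ itself if $t\in F$, one further state if $t\in N_F\setminus F$, and a rejecting state otherwise. We put $\A_F=\A^\circ\times\D_F$. This is a DTAM, and
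\[
L(\A_F)=L(\A^\circ)\cap N_F.
\]

\subsection{Elimination of Constraints}

One of these approximations loses nothing, because a forbidden subterm $f(u,u)$ can be expressed linearly by permitted ones.

\begin{lem}\label{lem:elim}
Let $\A$ and $\B$ be BTDTAM. There is a finite set $F\subseteq N$, closed under subterms, with the following properties, where $\approx$ refers to the pair $\A_F,\B_F$.
\begin{enumerate}
\item For every $u\in N\setminus F$, every binary $f$ and every finite set $R$ of terms, there are $v_1,v_2,v_3\in N\setminus(F\cup R)$ such that $f(u,u)\approx v_1+v_2-v_3$.
\item For every $t\in N_F\setminus F$, there is $x\in\QQ[N\setminus F]$ such that $t\approx x$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $u\in N$ \emph{rare} if only finitely many terms of $N$ have the same pair of heads as $u$ in $\A^\circ$ and $\B^\circ$. There are finitely many pairs of heads, hence finitely many rare terms. Let $F$ be the set of their subterms.

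For (1), the term $u$ is not rare. So we can choose $u',u''\in N$ with the same pair of heads as $u$, such that $u,u',u''$ are distinct and neither $u'$ nor $u''$ is a subterm of an element of $F\cup R$. The automaton $\D_F$ has the same state on $u$, $u'$ and $u''$. These terms therefore also have the same pair of heads in $\A_F$ and $\B_F$. Corollary~\ref{cor:exchange} gives
\[
f(u,u)\approx f(u',u)+f(u,u'')-f(u',u''),
\]
and the three terms on the right belong to $N\setminus(F\cup R)$.

We prove (2) by induction on $t$. Suppose that all arguments of $t$ are in $F$, which includes the case of a constant. Then $t\in N$, because $t\in N_F$, and we take $x=t$.

Otherwise, replace each argument outside $F$ by the combination given by the induction hypothesis, and expand. Each resulting term has all its arguments in $N$, and at least one of them outside $F$. It is itself outside $F$, since $F$ is closed under subterms. So it belongs to $N\setminus F$, unless it has the form $f(u,u)$ with $u\in N\setminus F$. In that case we apply (1).
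\end{proof}

The proof does not tell us how to compute $F$. It will be enough to search for it.

\subsection{Decision Problems}

\begin{thm}\label{th:btequiv}
The equivalence problem is decidable for BTDTAM.
\end{thm}

\begin{proof}
We claim that $L(\A)=L(\B)$ iff $L(\A_F)=L(\B_F)$ for some finite set $F\subseteq N$ closed under subterms. The condition is sufficient because $N\subseteq N_F$.

Conversely, assume that $L(\A)=L(\B)$, and take $F$ from Lemma~\ref{lem:elim}. The form $\chi_{L(\A_F)}-\chi_{L(\B_F)}$ vanishes on $N$, and in particular on $F$. It respects $\approx$, so it vanishes on $N_F\setminus F$ by Lemma~\ref{lem:elim}(2). Outside $N_F$ both automata reject. This proves the claim.

Equivalence is therefore semidecidable: enumerate the sets $F$ and apply Theorem~\ref{th:equiv}. Inequivalence is semidecidable because values are computable.
\end{proof}

The proof of Corollary~\ref{cor:transducer} adds only unary symbols, so that corollary holds for BTDTAM too.

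For regularity, we first decide whether the memory is needed at all.

\begin{thm}\label{th:memoryless}
It is decidable whether a BTDTAM is equivalent to a memoryless BTDTAM. If it is, such an automaton can be computed.
\end{thm}

\begin{proof}
Let $\A$ be given, and let $M=L(\A^\circ)\cap N$. Take a finite set $S\subseteq N$, and let $R$ be the set of subterms of its elements. In an $S$-caterpillar, a subterm $f(u,u)$ can arise only from a step whose side term is $u$. So an $S$-caterpillar belongs to $N$ iff it belongs to $N_R$, and
\begin{equation}\label{eq:real}
W_S(M)=W_S(L(\A_R)).
\end{equation}
By Lemma~\ref{lem:dpda} and Theorem~\ref{th:stearns}, we can decide whether this language is regular.

We claim that $\A$ is equivalent to a memoryless BTDTAM iff $W_S(M)$ is regular for every finite $S\subseteq N$. The theorem follows from this claim by running two searches in parallel. One looks for an equivalent memoryless automaton, using Theorem~\ref{th:btequiv}. The other looks for a set $S$ such that $W_S(M)$ is not regular.

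If $\A$ is equivalent to a memoryless $\B$, then \eqref{eq:real} applied to $\B$ gives $W_S(M)=W_S(L(\B_R))$. This language is regular, because $\B_R$ is a finite tree automaton.

Conversely, assume that all the languages $W_S(M)$ are regular. Take $F$ from Lemma~\ref{lem:elim} with $\B=\A$, and let $L=L(\A_F)$, so that $L\cap N=M$. It suffices to show that $L$ is regular. Indeed, take a deterministic finite tree automaton for $L$. Read its rules for $f^\circ$ as rules for $f$ with constraint $1=2$, and give its rules for $f$ the constraint $1\neq2$. The result is a memoryless BTDTAM for $L(\A)$.

A term outside $N_F$ is $\sim_L$-equivalent to $0$. By Lemma~\ref{lem:elim}(2), every term is thus $\sim_L$-equivalent to an element of $\QQ[N]$. Lemma~\ref{lem:compact} provides a finite set $S\subseteq N$, and it remains to show that $W_S(L)$ is regular for this $S$.

An $S$-word $w$ with $\den{w}\notin N$ has a shortest nonempty prefix $w_0$ with $\den{w_0}\notin N$. Then $\den{w_0}=f(s,s)$ for some binary $f$ and some $s\in S$. There are finitely many such words $w_0$, since every step increases the size of the term. Moreover,
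\[
W_S(L)=W_S(M)\ \cup\ \bigcup_{w_0}w_0\cdot\bigl(w_0^{-1}W_S(L)\bigr).
\]
We show that each quotient $w_0^{-1}W_S(L)$ is regular.

If $s\in F$, the quotient is empty. Otherwise, let $R$ be the set of subterms of elements of $S$. Lemma~\ref{lem:elim}(1) gives $f(s,s)\approx v_1+v_2-v_3$ with $v_i\in N\setminus R$. No term containing $v_i$ belongs to $S$, so $C[v_i]\in N$ for every $S$-context $C$. For all such $C$, we therefore have
\[
\chi_L(C[f(s,s)])=\chi_M(C[v_1])+\chi_M(C[v_2])-\chi_M(C[v_3]).
\]
For each $i$, the words of $S$-steps that take $v_i$ into $M$ form a regular language. It is the left quotient of $W_{S\cup\{v_i\}}(M)$ by the letter $v_i$, restricted to $S$-steps. By the displayed equation, $w_0^{-1}W_S(L)$ is a Boolean combination of these three languages.
\end{proof}

\begin{thm}\label{th:btreg}
It is decidable whether the language of a BTDTAM is regular.
\end{thm}

\begin{proof}
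Apply Theorem~\ref{th:memoryless}. If there is no equivalent memoryless automaton, the language is not regular. Otherwise we obtain a finite tree automaton with equality and disequality constraints between brothers that accepts it. Bogaert, Seynhaeve and Tison~\cite{BST99} proved that it is decidable whether the language of such an automaton is regular.
\end{proof}

\section{Conclusion}

For bottom-up tree automata with one memory, as for pushdown word automata, equivalence can be decided on the basis of determinism alone. The same is true of regularity, and both results survive the addition of constraints between brothers. No synchronization of the two memories is needed. The branching of the input is removed by one linear identity, and what remains is a problem about words.

Some questions are left open. We give no complexity bound for regularity, or for equivalence with constraints, since those procedures search for a certificate. Without constraints, we do not know whether equivalence is strictly harder for trees than for words. Finally, the undecidability of tests between memories in Proposition~\ref{prop:limits}(4) uses rules that update two parts of the memory at once. For the more restricted push and pop rules of~\cite{CC05,CJP08}, emptiness remains decidable with equality tests between memories. We do not know whether equivalence of deterministic automata does too. Such a test inspects a whole memory, so Lemma~\ref{lem:path} fails and a further idea is needed.

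\end{document}
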